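\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\tb{\overline{\theta}}
\def\tmin{\theta_{\textup{min}}}
\def\tmax{\theta_{\textup{max}}}
\def\tc{\theta_{\textup{c}}}
\def\dd{\,\textup{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[An evolving Allee threshold: a short proof]{Persistence and extinction with an evolving Allee threshold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a nonlocal reaction--diffusion equation for a population whose Allee threshold is a trait subject to mutations. Alfaro, Girardin, Hamel and Roques classified the fate of its solutions according to the range of the trait, the mutation rate and the initial condition. We give a short proof of every case they established, based on the weak maximum principle and the explicit heat kernel. The main observation is that the density lies between two constant multiples of its integral over the trait. Several statements come out stronger. In particular, we find an explicit mutation rate, independent of the initial condition, above which extinction is certain when the trait interval is centered above $1/2$.
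\end{abstract}

\keywords{Allee effect, structured population, reaction-diffusion, maximum principle}
\subjclass[2020]{35K57, 35R09, 92D15, 92D25}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Let $d,\alpha>0$ and $\Theta=(\tmin,\tmax)$, with $-\infty<\tmin<\tmax<1$. The density $u(t,x,\theta)$ of individuals with position $x\in\R$ and trait $\theta\in\Theta$ solves
\begin{equation}\label{eq}
\begin{cases}
u_t=du_{xx}+\alpha u_{\theta\theta}+u(\rho-\theta)(1-\rho), & t>0,\ x\in\R,\ \theta\in\Theta,\\
u_\theta=0, & t>0,\ x\in\R,\ \theta\in\partial\Theta,\\
u(0,\cdot,\cdot)=u_0,
\end{cases}
\end{equation}
where $\rho(t,x)=\int_\Theta u(t,x,\theta)\dd\theta$ is the \emph{mass}. Throughout, $u_0$ is continuous, nonnegative and compactly supported in $\R\times\overline\Theta$, and $M:=\sup_\R\rho(0,\cdot)>0$. We write
\[
\ell=\tmax-\tmin,\qquad \tc=\frac{\tmin+\tmax}{2}.
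\]
A solution \emph{goes extinct} if $\|u(t,\cdot,\cdot)\|_\infty\to0$ as $t\to+\infty$, and \emph{persists} otherwise. Our aim is a simple proof of the criteria for these two outcomes obtained by Alfaro, Girardin, Hamel and Roques~\cite{AGHR}.

\subsection{Biological background}
An individual of trait $\theta>0$ has a negative growth rate as long as the local population is smaller than $\theta$. This is a strong Allee effect, with threshold $\theta$. In~\eqref{eq} the threshold is inherited, and mutations modify it at rate $\alpha$. Selection can then rescue a declining population by lowering its threshold, while frequent mutations work against this by spreading the population over all traits. Related models appear in~\cite{KW,AD}, and we refer to~\cite{AGHR} for a full discussion.

\subsection{Mathematical background}
Because of the nonlocal term, solutions of~\eqref{eq} cannot in general be compared with one another. The analysis of~\cite{AGHR}, the only one we know of, rests on the estimate
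\begin{equation}\label{old}
C_p^{-1}\rho^{p}\le u\le C_p\,\rho^{1/p}\qquad(p>1,\ t\ge1).
\end{equation}
It is derived from the parabolic Harnack inequality and from the same-time Harnack inequality of Bouin, Henderson and Ryzhik~\cite{BHR}. The different regimes are then treated with Fujita's blow-up theorem~\cite{Fuj}, the results of Fife and McLeod~\cite{FM} and of Aronson and Weinberger~\cite{AW}, compactness and Liouville arguments, a special construction for $\tmin=1/2$, and an $L^2$ estimate on $u_\theta$ for large $\alpha$.

The inequality of~\cite{BHR} compares values at different positions, and for that purpose $p=1$ is impossible. Here only different traits at the \emph{same} position have to be compared, and the heat kernel is a product of a kernel in $x$ and a kernel in $\theta$. We keep the first step of~\cite{BHR,AGHR}, which places $u$ between two solutions of the heat equation, and then cancel the factor in $x$. This gives~\eqref{old} with $p=1$ and with explicit constants. The lower bound is a minorization of the kind introduced by Doeblin for Markov chains.

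We also integrate $u$ against a principal eigenfunction. This device goes back to Kaplan~\cite{Kap}; see~\cite{BJS} for its use in a space--trait model. Everything is thereby reduced to scalar inequalities in $(t,x)$. The facts we need about them are classical in substance~\cite{AW,FM,Fuj}, but each follows from a single barrier, so we prove them all.

\subsection{Summary of the results}
Let $(\lambda_\alpha,\varphi_\alpha)$ be the principal eigenpair of the Sturm--Liouville problem
\begin{equation}\label{vp}
-\alpha\varphi_\alpha''+\theta\varphi_\alpha=\lambda_\alpha\varphi_\alpha\ \text{ in }\overline\Theta,\qquad
\varphi_\alpha'=0\ \text{ on }\partial\Theta,\qquad \max_{\overline\Theta}\varphi_\alpha=1,
\end{equation}
so that $\varphi_*:=\min_{\overline\Theta}\varphi_\alpha>0$. The results are listed in Table~\ref{tab}. Together with the inequalities $\tmin<\lambda_\alpha<\tc$ of Lemma~\ref{lem:vp}, they give every proved entry of~\cite[Table~2]{AGHR}. The two entries that are conjectured there, namely possible persistence for $\tc=1/2$ and for $\tmin<1/2<\tc$ with small $\alpha$, are not addressed here.

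\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Assumption & Outcome & Here & In \cite{AGHR}\\ \hline
$\tmin\ge1/2$ & extinction for all $u_0$ & Theorem~\ref{thm:ext}(i) & Theorem 3.3\\
$\tc>1/2$ and $\alpha>\alpha^\sharp$ & extinction for all $u_0$ & Theorem~\ref{thm:ext}(ii) & Theorem 3.13\\
$\lambda_\alpha\le0$ & persistence for all $u_0$ & Theorem~\ref{thm:pers} & Theorem 3.4\\
$\lambda_\alpha>0$ & extinction for small $u_0$ & Theorem~\ref{thm:small} & Theorem 3.9\\
$\tc<1/2$ & persistence for some $u_0$ & Theorem~\ref{thm:large} & Theorem 3.10\\ \hline
\end{tabular}
\medskip
\caption{The classification. The last column uses the numbering of the arXiv version of~\cite{AGHR}.}\label{tab}
\end{table}

Each of our theorems contains the corresponding one of~\cite{AGHR}, including its quantitative part.
\begin{enumerate}
\item The first two lines now have a common proof: the linear comparison between $u$ and $\rho$ keeps the mean trait uniformly above $1/2$. The case $\tmin=1/2$ needs no special care. Our $\alpha^\sharp$ is smaller than that of~\cite{AGHR} and does not depend on $M$.
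\item The cases $\lambda_\alpha<0$ and $\lambda_\alpha=0$ are treated together. The uniform positive lower bound, proved in~\cite{AGHR} for $\lambda_\alpha<0$, also holds for $\lambda_\alpha=0$.
\item When $\lambda_\alpha>0$, only the initial mass needs to be small, rather than the initial density.
\item For the last line we follow the strategy of~\cite{AGHR}, with a reflection in place of their differentiation in $\theta$.
\end{enumerate}

\subsection{Plan of the paper}
Section~\ref{s:prelim} contains the global bounds and the comparison between $u$ and $\rho$. Section~\ref{s:main} contains the four theorems and their proofs.

\section{Preliminaries}\label{s:prelim}

\subsection{Standard tools}
We use the weak maximum principle~\cite[Chapter~3]{PW} in the following form. Let $\Omega$ be $\R$, a bounded interval, or the product of $\R$ and a bounded interval. Let $\mathcal D$ be $d\partial_{xx}$ in the first two cases and $d\partial_{xx}+\alpha\partial_{\theta\theta}$ in the third. Let $z$ be bounded and continuous in $[t_0,t_1]\times\overline\Omega$, and of class $\mathcal C^{1;2}$ for $t>t_0$. Assume that $z(t_0,\cdot)\ge0$, that on each component of $\partial\Omega$ either $z\ge0$ or $\partial_\nu z=0$, and that
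\[
z_t-\mathcal Dz\ge gz\quad\text{wherever }z<0,
\]
for some bounded function $g$. Then $z\ge0$. (Indeed, for $\ep>0$ the function $e^{-\|g\|_\infty t}z+\ep(x^2+3d(t-t_0))$ cannot have a negative minimum.) As usual, this orders bounded sub- and supersolutions of scalar equations with a locally Lipschitz reaction term.

The Neumann heat semigroup of $d\partial_{xx}+\alpha\partial_{\theta\theta}$ is
\[
S_\tau v(x,\theta)=\int_\R\int_\Theta G_\tau(x-y)\,N_\tau(\theta,\eta)\,v(y,\eta)\dd\eta\dd y,\qquad
G_\tau(x)=\frac{e^{-x^2/(4d\tau)}}{\sqrt{4\pi d\tau}}.
\]
The kernel $N_\tau$ is continuous and positive on $\overline\Theta\times\overline\Theta$, has integral $1$ in each variable, and is given by
\[
\ell N_\tau(\theta,\eta)=1+2\sum_{n\ge1}e^{-\alpha n^2\pi^2\tau/\ell^2}\cos\frac{n\pi(\theta-\tmin)}{\ell}\cos\frac{n\pi(\eta-\tmin)}{\ell}.
\]
Since $2e^{-s}\le1/s$ for $s>0$ and $\sum n^{-2}=\pi^2/6$, we have
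\begin{equation}\label{kernel}
|\ell N_\tau-1|\le\frac{\ell^2}{6\alpha\tau}.
\end{equation}

\subsection{Well-posedness and bounds on the mass}
Let $X$ be the space of bounded, uniformly continuous functions on $\R\times\overline\Theta$. The reaction term of~\eqref{eq} is Lipschitz on bounded subsets of $X$. Standard semilinear theory~\cite[Chapter~7]{Lun} therefore gives a unique maximal solution $u\in\mathcal C([0,T^*),X)\cap\mathcal C^1((0,T^*),X)$, which is classical for $t>0$ and unbounded if $T^*<+\infty$. We denote the per capita growth rate by
\[
r(t,x,\theta)=(\rho(t,x)-\theta)(1-\rho(t,x)).
\]

\begin{lem}[Global bounds]\label{lem:bounds}
The solution is global and positive for $t>0$, and
\begin{equation}\label{massbound}
\rho(t,x)\le1+(M-1)_+\,e^{-(1-\tmax)t}\qquad(t\ge0,\ x\in\R).
\end{equation}
In particular $r$ is bounded. Moreover, $x\mapsto e^{k|x|}\rho(t,x)$ is bounded for all $t,k>0$.
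\end{lem}

\begin{proof}
The function $r$ is bounded on compact subintervals of $[0,T^*)$, so $u\ge0$ by the maximum principle. If $r_-\le r\le r_+$ during a time interval $[t-\tau,t]$, with $r_\pm$ constant, the same principle gives
\begin{equation}\label{sandwich}
e^{r_-\tau}S_\tau u(t-\tau)\le u(t)\le e^{r_+\tau}S_\tau u(t-\tau).
\end{equation}
Taking $\tau=t$ shows that $u>0$ for $t>0$. Integrating~\eqref{eq} over $\Theta$, we find
\begin{equation}\label{eqrho}
\rho_t-d\rho_{xx}=\rho(\rho-\tb)(1-\rho),\qquad \tb(t,x):=\frac1\rho\int_\Theta\theta u\dd\theta\in\Theta,
\end{equation}
where $\tb$ is the \emph{mean trait}. Wherever $\rho>1$, the reaction term is at most $-(1-\tmax)(\rho-1)$, and~\eqref{massbound} follows on $[0,T^*)$. Hence $r$ is bounded on $[0,T^*)$. The upper bound in~\eqref{sandwich}, with $\tau=t$, now excludes blow-up. As $u_0$ has compact support, it also gives Gaussian decay in $x$.
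\end{proof}

\subsection{A linear comparison between the density and the mass}

\begin{prop}[The density is comparable to the mass]\label{prop:key}
Let $0<\tau\le t$, assume that $r_-\le r\le r_+$ in $[t-\tau,t]\times\R\times\overline\Theta$, and set $\omega=r_+-r_-$. Then, for all $x\in\R$ and $\theta\in\overline\Theta$,
\begin{equation}\label{key}
e^{-\omega\tau}\min N_\tau\le\frac{u(t,x,\theta)}{\rho(t,x)}\le e^{\omega\tau}\max N_\tau,
\end{equation}
and consequently
\begin{equation}\label{mean}
\tb(t,x)\ge\tmin+\frac{\ell^2}{2}\,e^{-\omega\tau}\min N_\tau.
\end{equation}
\end{prop}

\begin{proof}
Fix $x$ and set $H=(G_\tau*\rho(t-\tau,\cdot))(x)>0$. The function $\theta\mapsto S_\tau u(t-\tau)(x,\theta)$ lies between $H\min N_\tau$ and $H\max N_\tau$, and its integral over $\Theta$ is $H$. Thus~\eqref{sandwich} and its integral in $\theta$ give
\[
e^{r_-\tau}H\min N_\tau\le u(t,x,\theta)\le e^{r_+\tau}H\max N_\tau,\qquad
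e^{r_-\tau}H\le\rho(t,x)\le e^{r_+\tau}H.
\]
Dividing, we obtain~\eqref{key}. To get~\eqref{mean}, multiply the lower bound by $\theta-\tmin$ and integrate over $\Theta$.
\end{proof}

Since $r$ is bounded, the choice $\tau=1$ provides a constant $C$ such that
\begin{equation}\label{linear}
C^{-1}\rho\le u\le C\rho\qquad\text{for all }t\ge1.
\end{equation}
In particular, $u$ is bounded, and it goes extinct if and only if $\rho\to0$ uniformly in $x$.

\section{Extinction or persistence}\label{s:main}

\subsection{The principal eigenvalue and a weighted mass}

\begin{lem}[Location of $\lambda_\alpha$]\label{lem:vp}
For every $\alpha>0$, one has $\tmin<\lambda_\alpha<\tc$.
\end{lem}

\begin{proof}
Integrating~\eqref{vp} gives $\int_\Theta(\theta-\lambda_\alpha)\varphi_\alpha=0$, so $\lambda_\alpha>\tmin$. Dividing by $\varphi_\alpha$ before integrating gives $\ell(\tc-\lambda_\alpha)=\alpha\int_\Theta(\varphi_\alpha'/\varphi_\alpha)^2$, which is positive because $\varphi_\alpha$ is not constant.
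\end{proof}

We introduce the weighted mass
\[
P(t,x)=\int_\Theta u(t,x,\theta)\varphi_\alpha(\theta)\dd\theta,\qquad\text{so that}\qquad\varphi_*\rho\le P\le\rho.
\]
Write $r=-\theta+\rho(1+\theta-\rho)$, multiply~\eqref{eq} by $\varphi_\alpha$ and integrate by parts twice in $\theta$. This yields
\begin{equation}\label{eqP}
P_t-dP_{xx}=-\lambda_\alpha P+\rho\int_\Theta(1+\theta-\rho)\,u\,\varphi_\alpha\dd\theta.
\end{equation}

\subsection{A mean trait above $1/2$ rules out persistence}

\begin{thm}[Extinction of all solutions]\label{thm:ext}
Every solution of~\eqref{eq} goes extinct, exponentially fast, in each of the following cases:
\begin{enumerate}
\item[(i)] $\tmin\ge1/2$;
\item[(ii)] $\tmin+\tmax>1$ and $\displaystyle\alpha>\alpha^\sharp:=\frac{(\tmax-\tmin)^4}{(\tmin+\tmax-1)^2}$.
\end{enumerate}
\end{thm}

Both cases reduce to the next lemma. As in~\cite{AGHR}, we enlarge the cubic slightly to allow for $\rho>1$. We then compare directly with Huxley's explicit front (see~\cite{McK}).

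\begin{lem}[A retreating front]\label{lem:front}
Assume that there is $\beta>1/2$ such that $\tb(t,x)\ge\beta$ for all large $t$ and all $x\in\R$. Then $\|\rho(t,\cdot)\|_\infty\to0$ exponentially fast.
\end{lem}

\begin{proof}
Fix $K\in(1,\sqrt{2\beta})$. By~\eqref{massbound}, there is $T>0$ such that $\sup_\R\rho(t,\cdot)<K$ and $\tb\ge\beta$ for all $t\ge T$. For such $t$,
\[
(s-\tb)(1-s)\le(s-\beta/K)(K-s)\qquad\text{for }0\le s\le K,
\]
because the difference of the two sides is affine in $s$ and the inequality holds at $s=0$ and at $s=K$. By~\eqref{eqrho}, $\rho$ is therefore a subsolution, for $t\ge T$, of
\begin{equation}\label{cubic}
U_t-dU_{xx}=U(U-\beta/K)(K-U).
\end{equation}
Set $k=K/\sqrt{2d}$, $\mu=\beta-K^2/2>0$ and $\sigma(\xi)=1/(1+e^\xi)$. For $A\in\R$, let
\[
U^\pm(t,x)=K\sigma\big(\pm kx+\mu(t-T)-A\big).
\]
Since $\sigma'=-\sigma(1-\sigma)$ and $\sigma''=\sigma(1-\sigma)(1-2\sigma)$, both sides of~\eqref{cubic} equal $K\sigma(1-\sigma)(K^2\sigma-\beta)$ for $U=U^\pm$. By Lemma~\ref{lem:bounds}, we can choose $A$ so that $e^A\ge e^{k|x|}\rho/(K-\rho)$ for all $x$ at time $T$, that is, $\rho(T,\cdot)\le U^\pm(T,\cdot)$. By comparison,
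\[
\rho\le\min(U^+,U^-)\le Ke^{A-\mu(t-T)}\qquad\text{for }t\ge T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By~\eqref{linear}, it suffices to check the assumption of Lemma~\ref{lem:front}.

(i) As $r$ is bounded, \eqref{mean} with $\tau=1$ bounds $\tb-\tmin$ from below by a positive constant for $t\ge1$.

(ii) Here $\overline\Theta\subset(0,1)$, since $\tmax<1$. For large $t$ we have $0\le\rho\le3/2$, hence $-1\le r\le1/4$, and we may take $\omega=3/2$. Choose $\tau=\ell/(3\sqrt\alpha)$. Using $0<\ell\min N_\tau\le1$ and then~\eqref{kernel}, we get
\[
e^{-\omega\tau}\ell\min N_\tau\ge\ell\min N_\tau-\omega\tau\ge1-\frac{\ell^2}{6\alpha\tau}-\frac{3\tau}2=1-\frac{\ell}{\sqrt\alpha}.
\]
So~\eqref{mean} gives $\tb\ge\tc-\ell^2/(2\sqrt\alpha)$ for large $t$. This constant exceeds $1/2$ exactly when $\alpha>\alpha^\sharp$.
\end{proof}

\begin{rem}
The explicit threshold in the proof of~\cite[Theorem~3.13]{AGHR} is larger than
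\[
\frac{\ell^2(M+1)^2}{\sqrt3\,\pi^3\eta^2}\sqrt{(\tmax^3-\tmin^3)\,\ell},\qquad\text{where }0<\eta\le\frac{\tmin+\tmax-1}{10}.
\]
Since $\tmax^3-\tmin^3\ge3\tc^2\ell>3\ell/4$ and $\ell<1$, it exceeds $(50/\pi^3)\,\alpha^\sharp>\alpha^\sharp$ for every $M$. For $\Theta=(0.2,0.9)$ and $M=1$, it is about $259$, whereas $\alpha^\sharp\approx24$.
\end{rem}

\subsection{$\lambda_\alpha\le0$ rules out extinction}

\begin{thm}[Persistence of all solutions]\label{thm:pers}
If $\lambda_\alpha\le0$, then every solution of~\eqref{eq} persists, and
\begin{equation}\label{liminf}
\inf_{x\in\R}\ \liminf_{t\to+\infty}\rho(t,x)>0,\qquad
\inf_{(x,\theta)\in\R\times\overline\Theta}\ \liminf_{t\to+\infty}u(t,x,\theta)>0.
\end{equation}
If $\tmax\le0$, then $\lambda_\alpha<0$, and as $t\to+\infty$ one has $\rho\to1$ and $u\to1/\ell$, locally uniformly in $\R$ and in $\R\times\overline\Theta$ respectively.
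\end{thm}

We need a version of the hair trigger effect of~\cite{AW,Fuj}.

\begin{lem}[A growing bump]\label{lem:hair}
Let $\gamma,\delta>0$, and let $p\in\mathcal C^{1;2}((0,+\infty)\times\R)$ be positive and bounded, with
\[
p_t-dp_{xx}\ge\gamma p^2\qquad\text{wherever }p<\delta.
\]
Then $\liminf_{t\to+\infty}\min_{[-R,R]}p(t,\cdot)\ge\delta$ for every $R>0$.
\end{lem}

\begin{proof}
The solution of $h_t=dh_{xx}$ with $h(1,\cdot)=\min(p(1,\cdot),\delta)$ is at most $\delta$, so $p\ge h$ for $t\ge1$ by the maximum principle. Hence, for $R\ge1$ and $|x|\le3R$,
\[
p(1+R^2,x)\ge G_{R^2}(4R)\int_{-1}^1h(1,y)\dd y=\frac\ep R,
\]
where $\ep>0$ does not depend on $R$. It is enough to consider $R$ so large that $\ep/R\le\delta$ and $8d/R^2\le\gamma\ep/R$. Let $a(t)$ solve
\[
a'=\frac{4d}{R^2}\,a\Big(1-\frac a\delta\Big),\qquad a(1+R^2)=\frac\ep R.
\]
Then $\ep/R\le a\le\delta$ for $t\ge1+R^2$, and $a(t)\to\delta$. Given $x_0\in[-R,R]$, set
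\[
w(t,x)=a(t)\psi(x),\qquad\psi(x)=\cos^2\frac{x-x_0}{R},
\]
on the interval $|x-x_0|\le\pi R/2$, which lies in $[-3R,3R]$. As $-\psi''=2(2\psi-1)/R^2$ and $4\psi-1\le4\psi^2$,
\[
w_t-dw_{xx}\le\frac{2d}{R^2}\,a\,(4\psi-1)\le\frac{8d}{R^2}\,a\psi^2\le\gamma w^2.
\]
Moreover $w\le\delta$, $w$ vanishes at the ends of the interval, and $w\le p$ at time $1+R^2$. The maximum principle gives $p\ge w$ at all later times. Thus $p(t,x_0)\ge a(t)$ for every $x_0\in[-R,R]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pers}]
\emph{Step 1: the lower bounds.} There are $\gamma,s_0>0$ such that
\[
-\lambda_\alpha+s(1+\tmin-s)\ge\gamma s\qquad\text{for }0\le s\le s_0.
\]
If $\lambda_\alpha<0$, this holds by continuity. If $\lambda_\alpha=0$, Lemma~\ref{lem:vp} gives $\tmin>-\tmax>-1$, and we take $\gamma=s_0=(1+\tmin)/2$. Wherever $P<\varphi_*s_0$ we have $\rho<s_0$, so that by~\eqref{eqP}
\[
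P_t-dP_{xx}\ge\big(-\lambda_\alpha+\rho(1+\tmin-\rho)\big)P\ge\gamma\rho P\ge\gamma P^2.
\]
Lemma~\ref{lem:hair} gives $\liminf_{t\to+\infty}P(t,x)\ge\varphi_*s_0$ for every $x$. Since $Cu\ge\rho\ge P$ by~\eqref{linear}, this proves~\eqref{liminf}, and hence persistence.

\emph{Step 2: the limits when $\tmax\le0$.} Now $\lambda_\alpha<\tc<0$ and $\tb<0$. For any $\delta\in(0,1)$, \eqref{eqrho} gives $\rho_t-d\rho_{xx}\ge(1-\delta)\rho^2$ wherever $\rho<\delta$. By Lemma~\ref{lem:hair} and~\eqref{massbound}, $\rho\to1$ locally uniformly. Therefore the bounded function $ru$ tends to $0$ locally uniformly. Fix $\tau>0$ and write Duhamel's formula
\[
u(t)=S_\tau u(t-\tau)+\int_0^\tau S_s\big[(ru)(t-s)\big]\dd s.
\]
As $t\to+\infty$, the integral tends to $0$ and $G_\tau*\rho(t-\tau,\cdot)$ tends to $1$, both locally uniformly. By~\eqref{kernel} and~\eqref{massbound},
\[
\big|\ell S_\tau u(t-\tau)-G_\tau*\rho(t-\tau,\cdot)\big|\le\frac{\ell^2\max(M,1)}{6\alpha\tau}.
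\]
Letting $t\to+\infty$ and then $\tau\to+\infty$, we obtain $\ell u\to1$ locally uniformly.
\end{proof}

\subsection{$\lambda_\alpha>0$ allows extinction}

\begin{thm}[Extinction of small populations]\label{thm:small}
If $\lambda_\alpha>0$ and $M<\lambda_\alpha\varphi_*/(1+\tmax)$, then the solution of~\eqref{eq} goes extinct. This holds in particular if
\[
\|u_0\|_\infty<\frac{\lambda_\alpha\min_{\overline\Theta}\varphi_\alpha}{(\tmax-\tmin)(1+\tmax)}.
\]
\end{thm}

\begin{proof}
Note that $\tmax>\lambda_\alpha>0$. By~\eqref{eqP} and $\rho\le P/\varphi_*$,
\[
P_t-dP_{xx}\le\Big(-\lambda_\alpha+\frac{1+\tmax}{\varphi_*}P\Big)P.
\]
Set $\mu=\lambda_\alpha-(1+\tmax)M/\varphi_*>0$. Then $Me^{-\mu t}$ is a supersolution of the corresponding equation, and $P(0,\cdot)\le M$. Hence $\varphi_*\rho\le P\le Me^{-\mu t}$, and~\eqref{linear} gives extinction. The last assertion follows from $M\le\ell\|u_0\|_\infty$.
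\end{proof}

\subsection{$\tmin+\tmax<1$ allows persistence}

\begin{thm}[Persistence of some solutions]\label{thm:large}
If $\tmin+\tmax<1$, then the solution of~\eqref{eq} persists for some $u_0$.
\end{thm}

\begin{proof}
\emph{Step 1: the initial condition.} We use the stationary subsolution of~\cite{AW}. Let $f(s)=s(s-\tc)(1-s)$ and $F(s)=\int_0^sf$. Since $F(1)=(1-2\tc)/12>0$, we can pick $q_0\in(\max(\tc,0),1)$ with $F(q_0)>0$. Then $f(q_0)>0$ and $F<F(q_0)$ on $[0,q_0)$. The solution of
\[
-dq''=f(q),\qquad q(0)=q_0,\quad q'(0)=0,
\]
is even and satisfies $d(q')^2/2=F(q_0)-F(q)$. It therefore decreases from $q_0$ to $0$ on a bounded interval $[0,L]$. Take $u_0(x,\theta)=q(x)/\ell$ for $|x|\le L$, and $u_0=0$ elsewhere. Then $M=q_0<1$, so $\rho\le1$ by~\eqref{massbound}.

\emph{Step 2: the mean trait is at most $\tc$.} For $\theta\in[\tmin,\tc]$, set $\tilde u(t,x,\theta)=u(t,x,2\tc-\theta)$ and $z=u-\tilde u$. Then
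\[
z_t-dz_{xx}-\alpha z_{\theta\theta}-rz=2(\tc-\theta)(1-\rho)\,\tilde u\ge0.
\]
Also $z=0$ at $t=0$ and at $\theta=\tc$, and $z_\theta=0$ at $\theta=\tmin$. So $z\ge0$, whence
\[
\rho\,(\tb-\tc)=\int_{\tmin}^{\tc}(\theta-\tc)\,z\dd\theta\le0.
\]

\emph{Step 3: conclusion.} By~\eqref{eqrho} and the first two steps, $\rho_t-d\rho_{xx}\ge f(\rho)$. Comparison with $q$ on $[-L,L]$ gives $\rho(t,0)\ge q_0$ for all $t\ge0$, so the solution persists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} M.~Alfaro and A.~Ducrot, \emph{Population invasion with bistable dynamics and adaptive evolution: the evolutionary rescue}, Proc. Amer. Math. Soc. 146 (2018), 4787--4799.

\bibitem{AGHR} M.~Alfaro, L.~Girardin, F.~Hamel and L.~Roques, \emph{When the Allee threshold is an evolutionary trait: persistence vs. extinction}, J. Math. Pures Appl. 155 (2021), 155--191; arXiv:2009.09657.

\bibitem{AW} D.~G. Aronson and H.~F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. 30 (1978), 33--76.

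\bibitem{BJS} H.~Berestycki, T.~Jin and L.~Silvestre, \emph{Propagation in a non local reaction diffusion equation with spatial and genetic trait structure}, Nonlinearity 29 (2016), 1434--1466.

\bibitem{BHR} E.~Bouin, C.~Henderson and L.~Ryzhik, \emph{The Bramson logarithmic delay in the cane toads equations}, Quart. Appl. Math. 75 (2017), 599--634.

\bibitem{FM} P.~C. Fife and J.~B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. 65 (1977), 335--361.

\bibitem{Fuj} H.~Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect.~I 13 (1966), 109--124.

\bibitem{KW} A.~R. Kanarek and C.~T. Webb, \emph{Allee effects, adaptive evolution, and invasion success}, Evol. Appl. 3 (2010), 122--135.

\bibitem{Kap} S.~Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. 16 (1963), 305--330.

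\bibitem{Lun} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{McK} H.~P. McKean, \emph{Nagumo's equation}, Adv. Math. 4 (1970), 209--223.

\bibitem{PW} M.~H. Protter and H.~F. Weinberger, \emph{Maximum Principles in Differential Equations}, Prentice-Hall, 1967.

\end{thebibliography}

\end{document}
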